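\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}[section]
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\N}{\mathbb N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\asi}{\operatorname{asi}}
\newcommand{\hG}{\widehat G}
\newcommand{\vi}{\vskip 0.1in \noindent}

\begin{document}
\title{Toasts and the Borel Separation Index}
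\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conley, Jackson, Marks, Seward and Tucker-Drob asked whether a locally finite
Borel graph of finite asymptotic separation index must have index at most one.
Weilacher asked whether such a graph must be hyperfinite. We do not settle either
question in full. We prove that a positive answer to the first gives a positive
answer to the second. In fact, the first question is equivalent to asking
whether every graph of finite index has Borel toasts. We also obtain two
unconditional results. Index at most one implies hyperfiniteness for coarsely
simply connected graphs, and hence for free actions of finitely presented
groups. For an arbitrary graph of finite index, both questions have a positive
answer on an invariant set that is large in the sense of Ramsey theory.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

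\subsection{Motivations}

Many constructions in Borel combinatorics cut a graph into finite pieces, solve
a problem on each piece, and then reconcile the solutions in a bounded number of
rounds. The \emph{asymptotic separation index}, introduced in \cite{CJMST},
measures how many rounds are needed. Its finiteness yields, among other things,
a Borel version of the Lov\'asz Local Lemma \cite{BW}.

\vi
Throughout, $G$ is a locally finite Borel graph on a standard Borel space $X$.
We write $d$ for its graph metric, $N_r(A)$ for the set of points at distance at
most $r$ from $A$, and $\cE_G$ for the equivalence relation whose classes are
the components of $G$. We call $G$ \textbf{hyperfinite} if $\cE_G$ is an
increasing union of Borel equivalence relations with finite classes.

\begin{definition}[Separation index]
The \textbf{$r$-components} of a set $U\subseteq X$ are the components of the
graph on $U$ in which points at distance at most $r$ are joined. The set $U$ is
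\textbf{$r$-finite} if all its $r$-components are finite. The \textbf{asymptotic
separation index} $\asi(G)$ is the least $s$ such that, for every $r\ge1$, the
space $X$ is covered by $s+1$ Borel $r$-finite sets. If there is no such $s$,
then $\asi(G)=\infty$.
\end{definition}

\noindent
No bound is imposed on the sizes of the $r$-components. All graphs whose index
has been determined have index $0$, $1$ or $\infty$.

\begin{question}[Conley et al.\ \cite{CJMST}]\label{qone}
Does $\asi(G)<\infty$ imply $\asi(G)\le1$?
\end{question}

\begin{question}[Weilacher, see \cite{Comm}]\label{qtwo}
Does $\asi(G)<\infty$ imply that $G$ is hyperfinite?
\end{question}

\noindent
Both answers are positive when the $r$-components can be taken uniformly
bounded, that is, for graphs of finite Borel asymptotic dimension \cite{CJMST}.
They are also positive for graphs generated by finitely many commuting
countable-to-one Borel functions \cite{Comm}. Every locally finite Borel graph
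has index at most one on an invariant comeager set \cite{CM,CJMST}. Weilacher
showed that finite index gives hyperfiniteness almost everywhere for every
probability measure; see \cite{GMRS} for this result and an extension. For the
status of the general questions, see \cite{SWY,Comm}.

\vi
Both questions remain open after this paper. We show that the first is at least
as strong as the second, identify the statement to which it is equivalent, and
answer the questions in further special cases.

\subsection{Toasts.}

The following kind of hierarchy goes back to Conley and Miller \cite{CM} and to
Gao, Jackson, Krohne and Seward \cite{GJKS}.

\begin{definition}[Toast]\label{deftoast}
Let $r\ge1$. An \textbf{$r$-toast} for $G$ is a Borel family $\cT$ of nonempty
finite sets, each contained in a component of $G$, such that
\begin{enumerate}
\item the members of $\cT$ cover $X$, and
\item for distinct $P,Q\in\cT$ we have $d(P,Q)>r$, or $N_r(P)\subseteq Q$, or
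$N_r(Q)\subseteq P$.
\end{enumerate}
We say that $G$ \textbf{has toasts} if it has an $r$-toast for every $r$.
\end{definition}

\noindent
It is well known that a graph with toasts is hyperfinite and has index at most
one (Lemma \ref{toastlemma}). Toasts therefore give a common strengthening of
the conclusions in the two questions. Our main result says that, as a statement
about all graphs, Question \ref{qone} already contains this strengthening.

\begin{theorem}\label{main}
Let $\cK$ be the class of all locally finite Borel graphs, or its subclass of
bounded-degree graphs, of hyperfinite graphs, or of hyperfinite bounded-degree
graphs. The following are equivalent.
\begin{enumerate}
\item[(a)] Every $G\in\cK$ of finite index has index at most one.
\item[(b)] Every $G\in\cK$ of finite index has toasts.
\end{enumerate}
Moreover, if some member of $\cK$ has index at most one and does not have
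toasts, then some member of $\cK$ has index exactly two.
\end{theorem}

\begin{corollary}
A positive answer to Question \ref{qone} implies a positive answer to Question
\ref{qtwo}. The same holds when both are restricted to bounded-degree graphs.
\end{corollary}

\noindent
The proof embeds an arbitrary graph into one with the following property.

\begin{definition}
The graph $G$ is \textbf{coarsely simply connected} if there is a $k$ such that
every cycle of $G$ is a sum, modulo $2$, of cycles of length at most $k$.
\end{definition}

\begin{example}\label{fpexample}
The Schreier graph of a free Borel action of a finitely presented group, with
respect to a finite generating set, is coarsely simply connected. Its components
are one-ended if the group is one-ended.
\end{example}

\begin{theorem}[Filling Theorem]\label{filling}
For every locally finite Borel graph $G$ on $X$ there is a locally finite Borel
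graph $\hG$ containing $G$ as a subgraph, with the following properties.
\begin{enumerate}
\item Every component of $\hG$ meets $X$ in exactly one component of $G$.
\item $\hG$ is coarsely simply connected, and all its components are one-ended.
\item $\asi(\hG)\le\asi(G)+1$.
\item If $G$ has degrees at most $\Delta$, then $\hG$ has degrees at most
$\max\{\Delta+3,5\}$.
\end{enumerate}
\end{theorem}

\subsection{Two positive results.}

For coarsely simply connected graphs we can answer Question \ref{qtwo} in index
one.

\begin{theorem}\label{simply}
Let $G$ be a coarsely simply connected locally finite Borel graph with
$\asi(G)\le1$. Then $G$ is hyperfinite. If all components of $G$ are one-ended,
then $G$ has toasts.
\end{theorem}

\noindent
By Example \ref{fpexample}, a free Borel action of a finitely presented group
with index at most one is hyperfinite. For one-ended finitely presented groups,
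index at most one is equivalent to the existence of toasts.

\vi
The results of \cite{CM,CJMST,GMRS} quoted above concern category and measure.
A third source of lower bounds in Borel combinatorics is infinite-dimensional
Ramsey theory. For $M\subseteq\N$, let $[M]^\infty$ be the space of infinite
subsets of $M$.

\vi
\textbf{Galvin--Prikry Theorem} \cite{GP}\textbf{.} \textit{If $M\subseteq\N$ is
infinite and $c$ is a Borel function on $[M]^\infty$ with finitely many values,
then $c$ is constant on $[M']^\infty$ for some infinite $M'\subseteq M$.}

\begin{theorem}[Toasts on Ramsey-large sets]\label{ramsey}
Let $G$ be a locally finite Borel graph on $X$ with $\asi(G)<\infty$, and let
$f:[\N]^\infty\to X$ be Borel. Then there are an infinite $M\subseteq\N$ and an
$\cE_G$-invariant Borel set $Y\supseteq f([M]^\infty)$ such that $G|_Y$ has
toasts. In particular, $G|_Y$ is hyperfinite and $\asi(G|_Y)\le1$.
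\end{theorem}

\begin{remark}
Hyperfiniteness on such sets is classical for countable Borel equivalence
relations on $[\N]^\infty$, by work of Mathias \cite{Mathias} and Soare
\cite{Soare}. The new content of Theorem \ref{ramsey} is the toast and the bound
on the index. For these, the hypothesis cannot be dropped. The shift graph of
\cite{KST}, which joins $A$ to $A\setminus\{\min A\}$, is locally finite. By the
Galvin--Prikry Theorem, every finite Borel cover of $[M]^\infty$ has a member
containing an infinite path. So the shift graph has infinite index on every
$[M]^\infty$.
\end{remark}

\vi
Section \ref{lemmas} contains two preliminary lemmas. The second, Lemma
\ref{many}, enters the proofs of Theorems \ref{filling}, \ref{simply} and
\ref{ramsey}. We prove Theorem \ref{simply} in Section \ref{secsimply}, Theorems
\ref{main} and \ref{filling} in Section \ref{secfill}, and Theorem \ref{ramsey}
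in Section \ref{secramsey}. Section \ref{further} lists what is left open.

\section{Toasts and overlapping covers}\label{lemmas}

\noindent
The Borelness of the sets defined below follows from the Lusin--Novikov theorem,
since all quantifiers range over points or finite subsets of one component. We
include the standard proof of the first lemma, because conventions for toasts
vary.

\begin{lemma}\label{toastlemma}
If $G$ has a $1$-toast, then $G$ is hyperfinite. If $G$ has a $3r$-toast, then
$X$ is the union of two Borel $r$-finite sets. In particular, a graph with
toasts is hyperfinite and has index at most one.
\end{lemma}

\begin{proof}
Let $\cT$ be a $1$-toast. Any two members are nested or disjoint. Suppose that
$P\in\cT$ is not a whole component. Choose a neighbor $y\notin P$ of $P$ and a
member $Q$ containing $y$. Then $d(P,Q)\le1$ and $Q\not\subseteq P$, so
$N_1(P)\subseteq Q$. Iterating, we see that every ball lies in a member of
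$\cT$. Declare $x$ and $y$ to be $\cE_n$-equivalent if they are equal or lie in
a common member of size at most $n$. The $\cE_n$ are increasing Borel
equivalence relations with finite classes, and their union is $\cE_G$.

\noindent
Now let $\cT$ be a $3r$-toast. Put $S_P=N_r(P)\setminus P$ and
$B=\bigcup_{P\in\cT}S_P$. By Definition \ref{deftoast}(2), $d(S_P,S_Q)>r$ for
$P\ne Q$. Hence $B$ is $r$-finite. A step of length at most $r$ that leaves $P$
lands in $S_P$. So the $r$-component in $X\setminus B$ of a point of
$P\setminus B$ is contained in $P$. Since $\cT$ covers $X$, the set
$X\setminus B$ is $r$-finite.
\end{proof}

\noindent
The next lemma is the Borel form of a device of Ostrand \cite{Ostrand} from
dimension theory. Versions of it are standard in the study of the separation
index.

\begin{lemma}\label{many}
Suppose that $\asi(G)\le s<\infty$, and let $m,\rho\ge1$. There are Borel
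$\rho$-finite sets $V_0,\dots,V_{m-1}$ such that every $x\in X$ belongs to all
but at most $s$ of them.
\end{lemma}

\begin{proof}
Cover $X$ by Borel $2m\rho$-finite sets $U_0,\dots,U_s$, and put
$u_i(x)=d(x,U_i)\in\N\cup\{\infty\}$. For $0\le j<m$ and $0\le i\le s$, define
\[
V_{j,i}=\{x:\ u_i(x)\le j\rho,\ \text{ and } u_{i'}(x)>(j+1)\rho
\text{ for all } i'<i\},
\]
and let $V_j=\bigcup_i V_{j,i}$.

\noindent
If $i<i'$, $x\in V_{j,i}$ and $y\in V_{j,i'}$, then $u_i(y)>u_i(x)+\rho$, so
$d(x,y)>\rho$. Thus every $\rho$-component of $V_j$ lies in a single $V_{j,i}$.
Since $(2j+1)\rho\le2m\rho$, it lies in the $j\rho$-neighborhood of a single
$2m\rho$-component of $U_i$. It is therefore finite.

\noindent
Fix $x$. Call $j$ \emph{bad} if one of the numbers $u_i(x)$ lies in the interval
$(j\rho,(j+1)\rho]$. These intervals are disjoint, and at least one of the $s+1$
numbers is zero, so at most $s$ indices are bad. If $j$ is not bad and $i$ is
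least with $u_i(x)\le j\rho$, then $x\in V_{j,i}$.
\end{proof}

\section{The proof of Theorem \ref{simply}}\label{secsimply}

\noindent
Suppose that every cycle of $G$ is a sum of cycles of length at most $k$, and
fix $r\ge k$. Let $H$ be the graph on $X$ joining distinct points at
$G$-distance at most $r$. It is locally finite and has the same components as
$G$.

\begin{lemma}\label{triangles}
Every cycle of $H$ is a sum, modulo $2$, of triangles of $H$.
\end{lemma}

\begin{proof}
Let $xy$ be an edge of $H$, and let $x=x_0,x_1,\dots,x_\ell=y$ be a geodesic of
$G$. The triangles $xx_ix_{i+1}$, for $1\le i<\ell$, add up to the sum of the
edge $xy$ and the geodesic. So, modulo triangles, every cycle of $H$ is a sum of
cycles of $G$, and hence of cycles of $G$ of length at most $k$. Each of the
latter spans a clique of $H$ and is a sum of triangles.
\end{proof}

\noindent
Since $\asi(G)\le1$, there is a Borel partition $X=U_0\sqcup U_1$ into
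$r$-finite sets. Call the $r$-components of $U_0$ and $U_1$ \textbf{blocks}, of
colors $0$ and $1$ respectively. Each block is a finite connected subgraph of
$H$. Let $T$ be the graph whose vertices are the blocks, two distinct blocks
being adjacent if an edge of $H$ joins them. Adjacent blocks have different
colors, and $T$ is locally finite.

\vi
The following observation is the one behind the theorem that finitely presented
groups of asymptotic dimension one are virtually free \cite{FW,Gentimis}. We
note that it needs no bound on the sizes of the blocks.

\begin{proposition}\label{blocktree}
The graph $T$ has no cycles.
\end{proposition}

\begin{proof}
Let $C$ and $D$ be adjacent blocks, and let $F$ be the set of edges of $H$
between them. Suppose that a triangle contains an edge of $F$. Its third vertex
has the color of $C$ or of $D$ and is adjacent to both blocks, so it belongs to
$C\cup D$. The triangle then contains exactly two edges of $F$. By Lemma
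\ref{triangles}, every cycle of $H$ contains an even number of edges of $F$.

\noindent
Blocks are connected in $H$. So a cycle of $T$ through the edge $CD$ would give
a cycle of $H$ containing exactly one edge of $F$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simply} for one-ended graphs]
Each component of $T$ is an infinite locally finite tree. Deleting a block $C$
leaves exactly one infinite branch. Indeed, two infinite branches would give two
infinite components after deleting the finite set $C$ from a component of $G$.
Call the neighbor of $C$ in this branch the \emph{parent} of $C$. Of two
adjacent blocks, exactly one is the parent of the other.

\noindent
Let $P_C$ be the union of $C$ and its descendants. This is a finite set, and
every point of $N_r(P_C)\setminus P_C$ lies in the parent of $C$. We claim that
\[
\cT=\{P_C:\ C\text{ is a block of color }0\}
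\]
is an $r$-toast. It covers $X$, because every block either has color $0$ or has
a parent of color $0$.

\noindent
Let $C\ne C'$ be blocks of color $0$. If $C'$ is a descendant of $C$, then the
parent of $C'$ has color $1$, so it is also a descendant of $C$. Hence
$N_r(P_{C'})\subseteq P_C$. The case where $C$ is a descendant of $C'$ is
symmetric. In the remaining case $P_C$ and $P_{C'}$ are disjoint, and the parent
of $C$ is not contained in $P_{C'}$. Therefore $d(P_C,P_{C'})>r$.

\noindent
This works for every $r\ge k$, and an $r$-toast is an $r'$-toast for every
$r'\le r$. So $G$ has toasts, and it is hyperfinite by Lemma \ref{toastlemma}.
\end{proof}

\noindent
For graphs with more ends we use a theorem of Naryshkin and Vaccaro. It is not
needed for Theorems \ref{main}, \ref{filling} or \ref{ramsey}. Recall that a
countable Borel equivalence relation is \emph{treeable} if its classes are the
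components of an acyclic Borel graph. The statement below is the u-amenable case
of their main theorem, for a graph metric.

\begin{proposition}[\cite{NV}]\label{nvtheorem}
Let $G$ be a locally finite Borel graph such that $\cE_G$ is treeable. Suppose
that for each $n$ there is a Borel assignment of a probability measure
$\lambda_n^x$ on the component of $x$ to every $x\in X$, such that for every $R$
\[
\lim_{n\to\infty}\ \sup_{d(x,y)\le R}\|\lambda_n^x-\lambda_n^y\|_1=0 .
\]
Then $\cE_G$ is hyperfinite.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{simply} in general]
Using a Borel linear order on $X$, choose a spanning tree of $H$ on every block,
and one edge of $H$ between every two adjacent blocks. By Proposition
\ref{blocktree}, the resulting Borel graph is acyclic. It has the same
components as $G$, so $\cE_G$ is treeable.

\noindent
We obtain the measures by averaging over a family of packings, as in \cite{ET}.
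Apply Lemma \ref{many} with $s=1$ and $m=\rho=n$. If $x\in V_j$, let $\nu_j^x$
be the uniform measure on the $n$-component of $x$ in $V_j$. Otherwise let
$\nu_j^x$ be the point mass at $x$. Put
\[
\lambda_n^x=\frac1n\sum_{j=0}^{n-1}\nu_j^x .
\]
If $d(x,y)\le n$, then $\nu_j^x=\nu_j^y$ whenever both points lie in $V_j$. This
fails for at most two indices, so $\|\lambda_n^x-\lambda_n^y\|_1\le4/n$.
Proposition \ref{nvtheorem} now applies.
\end{proof}

\section{The proofs of Theorems \ref{main} and \ref{filling}}\label{secfill}

\noindent
We take the product of $G$ with a ray and close off each cycle of $G$ with a
disc, at a height of its own. The disc is attached through a long cylinder. At
any fixed scale, the cylinder keeps the large discs away from the rest of the
graph.

\vi
The finite subsets of components of $G$ have a Borel coloring by natural numbers
in which distinct intersecting sets get different colors
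\cite[Lemma 7.3]{KM}. A finite set carries only finitely many cycles. Hence
there is a Borel map $c$ from the cycles of $G$ to $\N$ that takes different
values on distinct cycles with a common vertex. Put
$\kappa(\gamma)=2^{c(\gamma)}3^{|\gamma|}$. Then
\begin{equation}\label{kappa}
\begin{gathered}
|\gamma|\le\kappa(\gamma)\quad\text{for every cycle }\gamma,\\
\text{distinct cycles with the same value of $\kappa$ are disjoint.}
\end{gathered}
\end{equation}

\begin{definition}\label{hatG}
The vertices of $\hG$ are the triples $(x,h,0)$ with $x\in X$ and $h\ge0$,
together with the triples $(x,h,t)$ such that $1\le t\le h$ and $x$ lies on a
cycle $\gamma$ with $\kappa(\gamma)=h$. The edges are as follows.
\begin{itemize}
\item We join $(x,h,0)$ to $(x,h+1,0)$, and to $(y,h,0)$ whenever $xy$ is an
edge of $G$.
\item Let $\gamma$ be a cycle with $\kappa(\gamma)=h$, let $x\in\gamma$, and let
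$1\le t\le h$. We join $(x,h,t)$ to $(x,h,t-1)$, and to $(y,h,t)$ whenever $xy$
is an edge of $\gamma$.
\item On the last copy $\gamma\times\{(h,h)\}$ we add the \emph{chords} of a
zigzag triangulation of this polygon, chosen in a Borel way. Each vertex lies on
at most two chords.
\end{itemize}
The finite set $\gamma\times\{h\}\times\{0,\dots,h\}$ is the \textbf{cap} of
$\gamma$, and its part with $t=0$ is the \textbf{base} of the cap. We identify
$x\in X$ with $(x,0,0)$.
\end{definition}

\noindent
By \eqref{kappa}, every vertex belongs to at most one cap. A path can leave a
cap only from its base.

\begin{proof}[Proof of Theorem \ref{filling}]
Properties (1) and (4), and local finiteness, follow directly from Definition
\ref{hatG}.

\vi
To prove (2), attach a $2$-cell to each square of the product of $G$ with the
ray, and to each square and triangle of the cylinders and triangulations. The
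product part of this complex deformation retracts onto $G$. Each cap becomes a
disc, attached along a loop that is homotopic to the corresponding cycle of $G$.
Every cycle of $G$ has a cap, so the first homology of the complex with
coefficients modulo $2$ vanishes. Thus every cycle of $\hG$ is a sum of cycles
of length at most $4$.

\noindent
Fix a component of $\hG$ and a finite subset $S$ of it. Let $A$ consist of those
vertices $(x,h,0)$ of the component for which $(x,h',0)\notin S$ for all
$h'\ge h$. Any two vertices of $A$ can be joined outside $S$, by moving up to a
height above $S$ and then moving horizontally. All but finitely many vertices of
the component with $t=0$ belong to $A$. All but finitely many of its caps avoid
$S$ and have their base in $A$. So after deleting $S$, the part connected to $A$
is cofinite in the component. The component is infinite, and hence one-ended.

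\vi
It remains to prove (3). Let $\asi(G)=s<\infty$ and fix $r\ge1$. Put
\[
m=s+2,\qquad L=(m+2)r,\qquad \rho=rL,
\]
and let $V_0,\dots,V_{m-1}$ be the $\rho$-finite sets of Lemma \ref{many}.
Define
\[
I_j=\{n\ge0:\ \lfloor n/r\rfloor\not\equiv j \pmod m\},
\]
\[
W_j=\{(x,h,t)\in V(\hG):\ x\in V_j,\ h+t\in I_j\}.
\]
A point $x$ misses at most $s$ of the $V_j$, and an integer misses exactly one
of the $I_j$. Since $m=s+2$, the Borel sets $W_j$ cover $V(\hG)$. We show that
they are $r$-finite in $\hG$.

\noindent
Call $h+t$ the \emph{level} of $(x,h,t)$. The level changes by at most one along
an edge. The maximal intervals of $I_j$ have at most $(m-1)r$ elements, and
integers in different maximal intervals differ by more than $r$. Hence the
levels in an $r$-component $Z$ of $W_j$ lie in one such interval.

\noindent
For every two points of $Z$ at distance at most $r$, choose a geodesic of $\hG$
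between them. Let $Z'$ be the union of $Z$ and these geodesics. It is a
connected subgraph, and any two of its levels differ by at most $(m+1)r$, which
is less than $L$. There are two cases.

\noindent
1. \emph{$Z'$ contains a vertex $(x,h,h)$ with $h\ge L$.} This vertex has level
$2h$, while the base of its cap has level $h$. So $Z'$ does not meet that base.
Being connected, $Z'$ lies in the cap, and $Z$ is finite.

\noindent
2. \emph{$Z'$ contains no such vertex.} Then every chord in $Z'$ belongs to the
cap of a cycle of length less than $L$, by \eqref{kappa}. Along such a chord the
first coordinate moves by less than $L$ in $G$. Along any other edge it moves by
at most one. So two points of $Z$ at distance at most $r$ have first coordinates
at $G$-distance at most $rL=\rho$. The first coordinates of $Z$ therefore lie in
one $\rho$-component of $V_j$, which is finite. The levels in $Z$ are bounded,
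so $Z$ is finite.

\noindent
Thus $\asi(\hG)\le m-1=s+1$.
\end{proof}

\begin{lemma}\label{restrict}
If $\asi(\hG)\le1$, then $G$ has toasts.
\end{lemma}

\begin{proof}
By Theorem \ref{filling}(2) and the one-ended case of Theorem \ref{simply},
$\hG$ has an $r$-toast $\cT$ for every $r$. Consider the nonempty sets $P\cap X$
with $P\in\cT$. They cover $X$, and each lies in one component of $G$ by Theorem
\ref{filling}(1). Distances in $G$ are at least the corresponding distances in
$\hG$. So each of the three alternatives in Definition \ref{deftoast}(2) passes
to the intersections with $X$, and these form an $r$-toast for $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{toastlemma} shows that (b) implies (a).

\noindent
Each of the four classes is closed under $G\mapsto\hG$. For bounded degree this
is Theorem \ref{filling}(4). For hyperfiniteness it follows from Theorem
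\ref{filling}(1), since a countable Borel equivalence relation is hyperfinite if
its restriction to a Borel set meeting every class is hyperfinite \cite{DJK}.

\noindent
Assume (a), and let $G\in\cK$ have finite index. Then $\hG\in\cK$ has finite
index by Theorem \ref{filling}(3), so $\asi(\hG)\le1$. By Lemma \ref{restrict},
$G$ has toasts. This proves (b).

\noindent
Finally, suppose that $G\in\cK$ has index at most one and does not have toasts.
Then $\asi(\hG)\le2$ by Theorem \ref{filling}(3), and $\asi(\hG)>1$ by Lemma
\ref{restrict}.
\end{proof}

\section{The proof of Theorem \ref{ramsey}}\label{secramsey}

\begin{lemma}\label{thin}
Suppose that a Borel set $K\subseteq X$ is $r$-finite for every $r$. Let $Y$ be
the union of the components of $G$ that meet $K$. Then $G|_Y$ has toasts.
\end{lemma}

\begin{proof}
Fix $r$ and put $Y_n=N_{nr}(K)$ for $n\ge0$. Since $K$ is $(2n+1)r$-finite and
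$G$ is locally finite, $Y_n$ is $r$-finite. Let $\cT$ be the family of all
$r$-components of all the sets $Y_n$. It covers $Y$.

\noindent
Let $P\ne Q$ be $r$-components of $Y_n$ and $Y_{n'}$, where $n\le n'$. If
$n=n'$, then $d(P,Q)>r$. If $n<n'$, then $N_r(P)$ is contained in a single
$r$-component $Q'$ of $Y_{n'}$. Either $Q'=Q$, or $d(P,Q)\ge d(Q',Q)>r$. Hence
$\cT$ is an $r$-toast.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ramsey}]
Let $\asi(G)=s$. We construct infinite sets
$\N=M_0\supseteq M_1\supseteq\cdots$, integers $a_0<a_1<\cdots$ with
$a_i<\min M_{i+1}$, and Borel sets $K_i\subseteq X$ such that $K_i$ is
$(i+1)$-finite.

\noindent
Suppose that $a_0,\dots,a_{i-1}$ and $M_i$ have been chosen. Apply Lemma
\ref{many} with $\rho=i+1$ and $m=s2^i+1$ to obtain $V_0,\dots,V_{m-1}$. For
each of the $2^i$ sets $\tau\subseteq\{a_0,\dots,a_{i-1}\}$, consider the
function
\[
b_\tau(A)=\{j:\ f(\tau\cup A)\notin V_j\}\qquad (A\in[M_i]^\infty).
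\]
It is Borel and has finitely many values, each a set of at most $s$ indices.
Applying the Galvin--Prikry Theorem $2^i$ times, we find an infinite
$M_i'\subseteq M_i$ such that every $b_\tau$ is constant on $[M_i']^\infty$.

\noindent
The union of these constant values has at most $s2^i<m$ elements. Choose $j$
outside it, and set
\[
K_i=V_j,\qquad a_i=\min M_i',\qquad M_{i+1}=M_i'\setminus\{a_i\}.
\]

\noindent
Let $M=\{a_0,a_1,\dots\}$ and $K=\bigcap_iK_i$. The set $K$ is Borel and
$r$-finite for every $r$. Given $A\in[M]^\infty$ and $i\ge0$, put
$\tau=A\cap\{a_0,\dots,a_{i-1}\}$. Then $A\setminus\tau\in[M_i']^\infty$, so
$f(A)\in K_i$ by the choice of $j$. Thus $f([M]^\infty)\subseteq K$. The theorem
follows from Lemmas \ref{thin} and \ref{toastlemma}.
\end{proof}

\section{Questions and some remarks}\label{further}

\noindent
Theorem \ref{main} splits Question \ref{qone} into two parts: it has a positive
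answer if and only if both Question \ref{qtwo} and the following question do.

\begin{question}\label{qhyp}
Does every hyperfinite locally finite Borel graph of finite index have toasts?
\end{question}

\noindent
We do not know the answer even in index one. Theorem \ref{ramsey} shows that a
counterexample could not lack toasts on every set $[M]^\infty$, as the shift
graph does.

\vi
The proof of Theorem \ref{main} applies (a) only to the graphs $\hG$. It is
therefore enough to consider Question \ref{qone} for coarsely simply connected
graphs with one-ended components. Similarly, if the one-ended case of Theorem
\ref{simply} held in index two, then every graph of index one would have toasts.

\vi
In the one-ended case, Section \ref{secsimply} uses only one scale at a time. A
single Borel partition into two $k$-finite sets already gives a $k$-toast, and
hence hyperfiniteness. With more ends we obtain hyperfiniteness only.

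\begin{question}
Does every coarsely simply connected locally finite Borel graph of index at most
one have toasts?
\end{question}

\noindent
Finally, Theorem \ref{main} produces a graph of index exactly two only from a
graph of index at most one without toasts.

\begin{question}
If some locally finite Borel graph has finite index greater than one, must there
be one of index exactly two?
\end{question}

\begin{thebibliography}{99}

\bibitem{BW} A. Bernshteyn and F. Weilacher, \emph{Borel versions of the Local
Lemma and LOCAL algorithms for graphs of finite asymptotic separation index},
arXiv:2308.14941.

\bibitem{CJMST} C. Conley, S. Jackson, A. Marks, B. Seward and R. Tucker-Drob,
\emph{Borel asymptotic dimension and hyperfinite equivalence relations}, Duke
Math. J. \textbf{172} (2023), 3175--3226.

\bibitem{CM} C. Conley and B. Miller, \emph{A bound on measurable chromatic
numbers of locally finite Borel graphs}, Math. Res. Lett. \textbf{23} (2016).

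\bibitem{DJK} R. Dougherty, S. Jackson and A. Kechris, \emph{The structure of
hyperfinite Borel equivalence relations}, Trans. Amer. Math. Soc. \textbf{341}
(1994), 193--225.

\bibitem{ET} G. Elek and \'A. Tim\'ar, \emph{Uniform Borel amenability}, arXiv
preprint, 2024.

\bibitem{FW} K. Fujiwara and K. Whyte, \emph{A note on spaces of asymptotic
dimension one}, Algebr. Geom. Topol. \textbf{7} (2007).

\bibitem{GP} F. Galvin and K. Prikry, \emph{Borel sets and Ramsey's theorem}, J.
Symbolic Logic \textbf{38} (1973), 193--198.

\bibitem{GJKS} S. Gao, S. Jackson, E. Krohne and B. Seward, \emph{Forcing
constructions and countable Borel equivalence relations}, J. Symbolic Logic
\textbf{87} (2022).

\bibitem{Gentimis} T. Gentimis, \emph{Asymptotic dimension of finitely presented
groups}, Proc. Amer. Math. Soc. \textbf{136} (2008).

\bibitem{GMRS} J. Greb\'ik, A. Marks, V. Rozho\v{n} and F. Shinko, \emph{Borel
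dimension growth and hyperfiniteness}, arXiv:2608.22565.

\bibitem{KM} A. Kechris and B. Miller, \emph{Topics in orbit equivalence},
Lecture Notes in Mathematics 1852, Springer, 2004.

\bibitem{KST} A. Kechris, S. Solecki and S. Todorcevic, \emph{Borel chromatic
numbers}, Adv. Math. \textbf{141} (1999), 1--44.

\bibitem{Mathias} A. R. D. Mathias, \emph{Happy families}, Ann. Math. Logic
\textbf{12} (1977), 59--111.

\bibitem{NV} P. Naryshkin and A. Vaccaro, \emph{Hyper-u-amenability and
hyperfiniteness of treeable equivalence relations}, arXiv preprint, 2025.

\bibitem{Ostrand} P. Ostrand, \emph{Dimension of metric spaces and Hilbert's
problem 13}, Bull. Amer. Math. Soc. \textbf{71} (1965), 619--622.

\bibitem{SWY} F. Shinko, F. Weilacher and J. Yu, \emph{Hyperfiniteness of
bounded-to-one actions of commutative monoids}, arXiv:2608.18439.

\bibitem{Soare} R. Soare, \emph{Sets with no subset of higher degree}, J.
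Symbolic Logic \textbf{34} (1969), 53--56.

\bibitem{Comm} \emph{Strong Borel asymptotic dimension and commuting function
graphs}, arXiv:2612.49509.

\end{thebibliography}
\end{document}
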